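\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cX}{{\cal X}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\fin}{\ $\blacksquare$\medskip}

\begin{document}
\title{\bf Dispersive aspects of the Hardy inequality.\\ Strichartz estimates for every critical potential in three dimensions}
\author{Claude}
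\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W\ge 0$ be any weight for which the Hardy inequality $\int W|u|^2\le\int|\nabla u|^2$ holds on $\R^3$. The constant may be sharp, and nothing is assumed about symmetry, decay or the singular set. We solve the Schr\"odinger equation for every measurable potential with $-\theta W(x)\le V(t,x)\le W(x)$, $\theta<1$. We prove that the global Strichartz estimates in $L^q_tL^p_x$ hold for $p<3$, with constants independent of $V$ and $W$. The exponent, the dimension and the upper bound on $V$ are optimal.

We also find the exact non-endpoint range for each weight: the estimate holds for all these potentials if and only if the Hardy inequality admits a Brezis--V\'azquez remainder in $L^p$. In particular, all non-endpoint estimates hold for time-dependent potentials below the critical inverse square potential, and below its analogues with any number of critical poles. The proof rests on a ground state representation at positive energy.
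\end{abstract}

\section{Introduction}

This paper deals with the evolution problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
iu_t+\Delta u+V(t,x)\,u=0, & x\in\R^3,\ t>0,\\
u(0,x)=f(x), & f\in L^2(\R^3),
\end{array}\right.
\end{equation}
when all that is known about the real potential $V$ is a Hardy inequality. We call $W\in L^1_{loc}(\R^3)$, $W\ge0$, a {\sl Hardy weight} if
\begin{equation}\label{hardy}
I_W[u]:=\int|\nabla u|^2\,dx-\int W|u|^2\,dx\ \ge\ 0,\qquad u\in C_0^\infty(\R^3),
\end{equation}
and we assume that, for some $\theta\in[0,1)$,
\begin{equation}\label{dom}
-\theta\,W(x)\le V(t,x)\le W(x).
\end{equation}

The model weight is $W=1/(4|x|^2)$. Its coefficient is the threshold for positive solutions of the heat equation \cite{bg}. Brezis and V\'azquez \cite{bv} found that on bounded domains the Hardy functional $I_W$ still controls the $L^p$ norms with $p<6$, and V\'azquez and Zuazua \cite{vz} based the parabolic theory on improvements of this kind. V\'azquez and Zographopoulos \cite{vzo} then examined the energy space. It contains functions that behave like $|x|^{-1/2}$. For them both integrals in (\ref{hardy}) diverge, and the principal value of $I_W$ differs from the true energy by a term hidden at the singularity. Our aim is to find what such an energy space does to the dispersive evolution, for an arbitrary weight.

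Throughout the paper
\[
2<p<6,\qquad s=3\Big(\frac12-\frac1p\Big)\in(0,1).
\]
The free equation satisfies the Strichartz estimate $\|e^{it\Delta}f\|_{L^{2/s}_tL^p_x}\le C\|f\|_2$, see \cite{kt}. We say that $W$ satisfies the {\sl improved Hardy inequality in $L^p$}, with constant $A$, if
\begin{equation}\label{ih}
\|u\|_p^2\le A\,I_W[u]^{s}\,\|u\|_2^{2(1-s)},\qquad u\in C_0^\infty(\R^3).
\end{equation}

\medskip

\noindent{\sc The difficulty at the critical coupling.} If $(1+\delta)W$ is a Hardy weight for some $\delta>0$, the Born series converges in $L^2(W\,dx\,dt)$. This goes back to Kato \cite{k66}, see also \cite{fkv}. Rodnianski and Schlag \cite{rs} showed how such a weighted bound gives Strichartz estimates, and their method underlies the theory of subcritical inverse square potentials \cite{bpst,bm}. For time-dependent potentials that are small, or integrable in time, we refer to \cite{rs,dpv}. At the critical coupling the method breaks down, for the reason met in \cite{vzo}: the integral $\int W|u|^2$ may be infinite for solutions of finite energy.

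The critical results known to us rely on special structure. For the exact inverse square potential, Suzuki \cite{su} proved the non-endpoint estimates. Mizutani \cite{mi} showed that the endpoint fails and treated some radial perturbations, using the reduction of the radial part to two dimensions. Ishida and Merz \cite{im} proved asymptotic completeness for stationary potentials lying between two multiples of $|x|^{-2}$, the critical one included. For finitely many point interactions, explicit formulas give the estimates with $p<3$ \cite{dmsy}.

\subsection*{New results}

\noindent{\bf 1.} As in \cite{bg}, solutions are defined by truncation. Put
\[
\Omega_n=\{x:\ |x|\le n,\ W(x)\le n\},\qquad V_n=V\,\one_{(0,n)\times\Omega_n},
\]
and let $u_n$ solve (\ref{eq}) with the bounded potential $V_n$.

\begin{theorem}\label{main}
Let $W$ be a Hardy weight and let $V$ be measurable and satisfy {\rm(\ref{dom})}. Then $u_n(t)$ converges in $L^2$, uniformly for $t\ge0$. The limit $u$ satisfies $\|u(t)\|_2=\|f\|_2$, and $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to\infty$. Moreover,
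\begin{equation}\label{str}
\|u\|_{L^{2/s}(0,\infty;L^p(\R^3))}\le C\,\|f\|_2
\end{equation}
in each of the following cases:

{\rm(i)} $2<p<3$, with $C$ depending only on $p$ and $\theta$;

{\rm(ii)} $2<p<6$ and {\rm(\ref{ih})} holds, with $C$ depending only on $p$, $\theta$ and $A$.
\end{theorem}

\noindent{\bf 2.} The condition in (ii) is necessary, already for $V=W$. Let $H=-\Delta-W$ be the Friedrichs operator, constructed in Section \ref{sec.space}.

\begin{theorem}\label{equiv}
Let $W$ be a Hardy weight and $2<p<6$. The following are equivalent, with constants that depend only on each other and on $p$.

{\rm(a)} The improved Hardy inequality {\rm(\ref{ih})} holds.

{\rm(b)} $\|u\|_p^2\le C|\Omega|^{\frac2p-\frac13}I_W[u]$ for all bounded open sets $\Omega$ and $u\in C_0^\infty(\Omega)$.

{\rm(c)} There is $\varphi>0$ with $-\Delta\varphi\ge W\varphi$ in the sense of distributions, such that
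\begin{equation}\label{rh}
\Big(\frac1{|B|}\int_B\varphi^p\Big)^{1/p}\le C\operatorname*{ess\,inf}_B\varphi\qquad\mbox{for all balls }B.
\end{equation}

{\rm(d)} $\|e^{-tH}f\|_p\le Ct^{-s/2}\|f\|_2$ for $t>0$.

{\rm(e)} $\|e^{-itH}f\|_{L^{2/s}(\R;L^p)}\le C\|f\|_2$.

{\rm(f)} $\|e^{-it\sqrt H}f\|_{L^{3/s}(\R;L^p)}\le C\|H^{s/3}f\|_2$.
\end{theorem}

Statement (b) is the inequality of \cite{bv}. Thus the remainder term that was introduced for elliptic and parabolic problems also decides the dispersion of Schr\"odinger and wave equations.

\medskip

\noindent{\bf 3.} Condition (c) is easy to check. We apply it to the weights given by the supersolution construction of \cite{dfp}.

\begin{corollary}\label{cor}
Let $G$ be a positive superharmonic function on $\R^3$ and $W=|\nabla G|^2/(4G^2)$. Then {\rm(\ref{str})} holds for all $2<p<6$ and all $V$ satisfying {\rm(\ref{dom})}, with $C$ depending only on $p$ and $\theta$.
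\end{corollary}

For $G=1/|x|$ this extends the result of \cite{su} in $\R^3$ to arbitrary potentials $0\le V(t,x)\le1/(4|x|^2)$. For $G=\sum_{j=1}^n c_j/|x-a_j|$, $c_j>0$, the weight has the critical coefficient at every pole and at infinity. The constant does not depend on the number or position of the poles.

\medskip

\noindent{\bf 4.} The proof estimates the source $F=Vu$. We have no bound for $\iint|F|^2/W$, but only for a difference of two large quantities, which we call the {\sl deficit} of $F$. It plays for sources the part that the renormalized norm of \cite{vzo} plays for functions.

At frequency $k$, a small deficit forces most pairs of points of the source to lie at a distance close to a multiple of $\pi/k$. Since $\sin(k'|x|)/|x|$ is positive definite also for $k'$ slightly less than $k$, such a source must be thin unless it radiates. In Section \ref{sec.def} we make this quantitative on any $N$ cubes, losing only a power of $\log N$. In Section \ref{sec.wave} we deduce that the deficit controls the Strichartz norm of the wave generated by $F$. The theorems are proved in Section \ref{sec.evol}, and their optimality in Section \ref{sec.ex}.

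Several tools are borrowed. The ground state representation is modeled on that of Frank, Lieb and Seiringer \cite{fls}. The localization formula is of the nonlocal IMS type used by Lieb and Yau \cite{ly}. The use of positive definite functions to bound sets with restricted distances is Delsarte's idea, see \cite{dgs}, and the summation over scales is in the manner of \cite{kt}.

\section{Functional setting. The energy space of a Hardy weight}\label{sec.space}

We write $r=|x-y|$, and $\ip{\cdot}{\cdot}$ is linear in the first argument. The symbol $\lesssim$ hides constants that may depend on $p,\theta,A$ and on auxiliary exponents, but not otherwise on $V$ or $W$. Note that (\ref{hardy}) and (\ref{ih}) pass, with the same constants, to smaller weights and to the dilates $\lambda^2W(\lambda x)$.

\subsection{Definition of the space}

By density, $I_W$ is defined and nonnegative on $H^1(\R^3)$.

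\begin{lemma}
The form $I_W$ is closable in $L^2$.
\end{lemma}
\emph{Proof} Let $w\in H^1$ and $0\le\eta\in C_0^\infty$. We have $I_W[|w|]\le I_W[w]$, so the Cauchy--Schwarz inequality for $I_W$ gives
\[
\int W|w|\eta=-\int|w|\Delta\eta-I_W(|w|,\eta)\le\|\Delta\eta\|_2\|w\|_2+\|\nabla\eta\|_2I_W[w]^{1/2}.
\]
Let $w_n\to0$ in $L^2$ be a Cauchy sequence for $I_W$. By the above, $Ww_n$ converges in $L^1_{loc}$. The limit is zero, since a subsequence tends to zero a.e. Hence $I_W(w_n,\psi)\to0$ for $\psi\in C_0^\infty$, and by density for $\psi\in H^1$. Then $I_W[w_n]=\lim_mI_W(w_n,w_n-w_m)$ tends to zero.\fin

The energy space $\cH\subset L^2$ is the completion of $C_0^\infty$ in the norm $\|u\|_\cH^2=I_W[u]+\|u\|_2^2$, and $H$ is the operator of the closed form. Under (\ref{ih}),
\begin{equation}\label{emb}
\|u\|_p^2\le A\|u\|_\cH^2 .
\end{equation}
If bounded weights increase to $W$, their forms decrease to a closable form. By \cite[Theorem VIII.3.11]{kbook} their operators converge to $H$ in the strong resolvent sense. In particular, for $V=W$ the solution of Theorem \ref{main} is $e^{-itH}f$.

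Let $\Gamma=(-\Delta)^{-1}$, with kernel $1/(4\pi r)$. Inequality (\ref{hardy}) says that
\begin{equation}\label{bs}
\|W^{1/2}\Gamma W^{1/2}\|_{L^2\to L^2}\le1 .
\end{equation}
We call $W$ {\sl regular} if it is bounded, has compact support, and the norm in (\ref{bs}) is less than $1$. Any Hardy weight is the increasing limit of the regular weights $W_n=(1-\frac1n)W\one_{\Omega_n}$. For a regular weight the Neumann series gives a bounded $C^1$ function $\varphi\ge1$ with
\begin{equation}\label{phi}
\varphi=1+\Gamma(W\varphi).
\end{equation}

\subsection{Improved inequalities and supersolutions}

Every positive superharmonic function on $\R^3$ satisfies (\ref{rh}) for $1\le p<3$, with a constant depending only on $p$. Indeed, this holds for $|x-y|^{-1}$ uniformly in $y$, and the general case follows from the Riesz representation and Minkowski's inequality. This is the weak Harnack inequality.

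\begin{proposition}\label{abc}
Statements {\rm(a), (b), (c)} of Theorem {\rm\ref{equiv}} are equivalent. For $2<p<3$ they hold for every Hardy weight, with constants depending only on $p$.
\end{proposition}
\emph{Proof} Let $\varphi_n$ be the function (\ref{phi}) of $W_n$, multiplied by a constant so that its mean on the unit ball is $1$. By the weak Harnack inequality these superharmonic functions are bounded in $L^2_{loc}$. So a subsequence converges in $L^1_{loc}$ and a.e. to a positive superharmonic $\varphi$, and $-\Delta\varphi\ge W\varphi$ by Fatou's lemma. This proves (c) for $p<3$.

(a)$\Rightarrow$(b). Insert $\|u\|_2\le|\Omega|^{s/3}\|u\|_p$ in (\ref{ih}).

(b)$\Rightarrow$(c). Let $\zeta$ be a standard cutoff between $B$ and $2B$. Since $I_W[\zeta\varphi_n]\le I_{W_n}[\zeta\varphi_n]=\int\varphi_n^2|\nabla\zeta|^2$, (b) bounds the $L^p$ mean of $\varphi_n$ on $B$ by its $L^2$ mean on $2B$. The latter is at most $C\inf_B\varphi_n$. Now let $n\to\infty$.

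(c)$\Rightarrow$(a). Suppose first that $\varphi$ is smooth, and write $u=\varphi v$. Then $\|\varphi\nabla v\|_2^2\le I_W[u]$. For $\ell\in2^{\mathbb Z}$, let $v_\ell$ be obtained by averaging $v$ on the dyadic cubes of side $\ell$. On such a cube $Q$, the Poincar\'e inequality and (\ref{rh}) give
\[
|v_{\ell/2}-v_\ell|\le C\ell^{-1/2}\,\frac{\|\varphi\nabla v\|_{L^2(Q)}}{\inf_Q\varphi},\qquad
|v_\ell|\le\ell^{-3/2}\,\frac{\|u\|_{L^2(Q)}}{\inf_Q\varphi},\qquad
\|\varphi\|_{L^p(Q)}\le C\ell^{3/p}\inf_Q\varphi .
\]
We sum over the cubes, and then over the scales below $\ell$, to get
\[
\|u\|_p\le C\ell^{-s}\|u\|_2+C\ell^{1-s}I_W[u]^{1/2}.
\]
Optimizing in $\ell$ gives (\ref{ih}). In general, let the subscript $\ve$ denote mollification. Then $\varphi_\ve$ satisfies (\ref{rh}) with the same constant, and it is a supersolution for the weight $(W\varphi)_\ve/\varphi_\ve$. These weights tend to $W$ a.e., and Fatou's lemma concludes the proof.\fin

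\section{The deficit of a source}\label{sec.def}

In this section $W$ is regular and (\ref{ih}) is not used. By a {\sl source} we mean a function $g$ that vanishes where $W=0$ and has $\int|g|^2/W<\infty$.

\subsection{Ground state representation at positive energy}

Let $R_k$ be the operator with kernel $e^{ikr}/(4\pi r)$. For $k>0$ we put
\begin{align*}
B_k[g]&=\int\frac{|g|^2}{W}-\iint\frac{\cos kr}{4\pi r}\,g(y)\overline{g(x)}\,dx\,dy,\\
S_k[g]&=\iint\frac{\sin kr}{4\pi r}\,g(y)\overline{g(x)}\,dx\,dy
=\frac{k}{16\pi^2}\int_{\mathbb S^2}\Big|\int e^{-ik\nu\cdot x}g(x)\,dx\Big|^2d\nu\ \ge0 .
\end{align*}
Thus $\int|g|^2/W-\ip{R_kg}{g}=B_k[g]-iS_k[g]$. The deficit at frequency $k$ is $M_k=B_k+S_k$. From the kernel we see that
\begin{equation}\label{lip}
S_\lambda[g]\le\lambda\|g\|_1^2,\qquad|S_\lambda[g]-S_k[g]|\le|\lambda-k|\,\|g\|_1^2 .
\end{equation}
With $\varphi$ as in (\ref{phi}), write
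\[
g=hW\varphi,\qquad d\mu=W\varphi\,dx,\qquad dm=\frac{d\mu(x)\,d\mu(y)}{4\pi r},
\]
and introduce the symmetric functions
\begin{gather*}
Z=\Re\big(h(x)\overline{h(y)}\big),\qquad Y=\tfrac12\big(|h(x)|^2+|h(y)|^2\big),\\
D=|h(x)-e^{ikr}h(y)|^2+|h(y)-e^{ikr}h(x)|^2=4\,(Y-Z\cos kr).
\end{gather*}

\begin{lemma}\label{gsr}
We have
\[
\int D\,dm\le4B_k[g],\qquad|Z\sin kr|\le\big(D\,|h(x)|\,|h(y)|\big)^{1/2}.
\]
\end{lemma}
\emph{Proof} Since $\varphi\ge\Gamma\mu$, we have $\int|g|^2/W=\int|h|^2\varphi\,d\mu\ge\int Y\,dm$. This gives the first inequality. Next,
\[
2|\sin kr|\,|h(x)|=|h(x)-e^{2ikr}h(x)|\le|h(x)-e^{ikr}h(y)|+|h(y)-e^{ikr}h(x)|\le\sqrt{2D}.
\]
The same holds with $h(y)$ on the left, and the second inequality follows.\fin

The second inequality is essential for what follows. It makes the localization error for $S_k$ of lower order than the corresponding error for $B_k$.

\subsection{Two consequences of positivity}

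Fix a measurable family of sources $F_k$, $1\le k\le2$, with $\iint|F_k|^2/W\,dx\,dk<\infty$ and
\begin{equation}\label{norm}
\int_1^2M_k[F_k]\,dk\le1 .
\end{equation}
Let $h_k,Z_k,Y_k,D_k$ be the functions associated to $g=F_k$. For a bounded real function $\chi$ we put
\[
\cS[\chi]=\int_1^2S_k[\chi F_k]\,dk,\qquad\cM[\chi]=\int_1^2M_k[\chi F_k]\,dk .
\]
These are nonnegative quadratic forms in $\chi$. We also put
\[
\rho(x)=\Big(\int_1^2|F_k(x)|^2dk\Big)^{1/2},\qquad\rho(E)=\int_E\rho .
\]

From now on a {\sl cube} is a dyadic cube $Q$ of side $\ell(Q)\in\{1,2,4,\dots\}$. By translating and dilating one function we obtain smooth cutoffs $\chi_Q\ge0$, supported in the concentric cube $2Q$, with
\[
\chi_Q\ge c>0\ \mbox{ on }Q,\qquad|\nabla\chi_Q|\lesssim1/\ell(Q),\qquad\sum_{\ell(Q)=L}\chi_Q=1\ \mbox{ for each }L.
\]
For $0\le\chi\le\chi_Q$ we measure the size of the source by
\[
e_Q[\chi]=\frac1{\ell(Q)}\Big(\int\chi\rho\Big)^2 .
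\]

\begin{lemma}\label{delsarte}
If $0\le\chi\le\chi_Q$, then
\[
e_Q[\chi]\lesssim\cS[\chi]+\int_1^2\!\!\int\chi(x)D_k\,dm\,dk .
\]
\end{lemma}
\emph{Proof} Let $\eta=1/(4\ell(Q))$ and $t=\eta r$. For $x,y\in2Q$ we have $t\le1$, so that $1-\cos t\le t/2$ and $\sin t\ge3t/4$. By Lemma \ref{gsr}, $|Z_k\sin kr|\le(D_k+Y_k)/2$. Hence
\begin{align*}
Z_k\sin((k-\eta)r)&=Z_k\sin kr-(1-\cos t)Z_k\sin kr-(Y_k-D_k/4)\sin t\\
&\le Z_k\sin kr-\tfrac12tY_k+\tfrac12D_k .
\end{align*}
We integrate against $\chi(x)\chi(y)\,dm$. The left side becomes $S_{k-\eta}[\chi F_k]\ge0$. Therefore
\[
\frac{\eta}{8\pi}\int\chi\,d\mu\int\chi|h_k|^2d\mu\le S_k[\chi F_k]+\frac12\int\chi(x)D_k\,dm .
\]
Now integrate in $k$ and use $(\int\chi\rho)^2\le\int\chi\,d\mu\iint\chi|h_k|^2\,d\mu\,dk$.\fin

\begin{lemma}\label{ims}
Let $\chi_1,\dots,\chi_n$ be real functions with $\sum\chi_j^2\le\Lambda$, and let
\[
X=\sum_j\iint|\chi_j(x)-\chi_j(y)|^2\,\frac{\rho(x)\rho(y)}{r}\,dx\,dy .
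\]
Then $\sum_j\cS[\chi_j]\lesssim\Lambda+\sqrt{\Lambda X}$ and $\sum_j\cM[\chi_j]\lesssim\Lambda+X$.
\end{lemma}
\emph{Proof} Put $\xi_j=\chi_j/\sqrt{2\Lambda}$ and $\xi_0=(1-\sum_{j\ge1}\xi_j^2)^{1/2}$. The function $\Xi=\sum_{j\ge0}|\xi_j(x)-\xi_j(y)|^2$ satisfies
\[
\Xi\le4,\qquad\Xi\le\Lambda^{-1}\sum_j|\chi_j(x)-\chi_j(y)|^2,\qquad\sum_{j\ge0}\xi_j(x)\xi_j(y)=1-\Xi/2 .
\]
The last identity gives
\begin{align*}
\sum_{j\ge0}S_k[\xi_jF_k]&=S_k[F_k]-\frac12\int\Xi\,Z_k\sin kr\,dm,\\
\sum_{j\ge0}B_k[\xi_jF_k]&=B_k[F_k]+\frac12\int\Xi\,Z_k\cos kr\,dm .
\end{align*}
We drop the nonnegative terms $j=0$ and integrate in $k$. Both errors are bounded by $\iint\Xi\,|h_k(x)||h_k(y)|\,dm\,dk\le X/\Lambda$. By Lemma \ref{gsr}, (\ref{norm}) and the Cauchy--Schwarz inequality, the first error is also $\lesssim(X/\Lambda)^{1/2}$. Multiplying by $2\Lambda$ gives the result.\fin

\subsection{The size of the source on $N$ cubes}

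\begin{proposition}\label{cubes}
Let $n$ be a sufficiently large fixed number. For every $N\ge2$ and every family $\cF$ of at most $N$ cubes there are functions $0\le\tilde\chi_Q\le\chi_Q$ such that
\begin{equation}\label{cubes1}
\sum_{Q\in\cF}\big(\cM[\tilde\chi_Q]+e_Q[\tilde\chi_Q]\big)\lesssim\log^5N,\qquad e_Q[\chi_Q-\tilde\chi_Q]\lesssim N^{2-n},
\end{equation}
with constants depending only on $n$. For the smallest cubes of $\cF$ we have $\tilde\chi_Q=\chi_Q$. In particular, $\cM[\chi_Q]+e_Q[\chi_Q]\lesssim1$ for every cube.
\end{proposition}
\emph{Proof} Let $E_N$ be the supremum of $\sum\rho(Q)^2/\ell(Q)$ over all families of at most $N$ cubes. Clearly $E_{KN}\le KE_N$ for integers $K$, and
\begin{equation}\label{ball}
\rho(B(x,L))\lesssim\sqrt{E_1L}\qquad\mbox{for }L\ge1 .
\end{equation}
We also have $E_N\le2\|\rho\|_1^2<\infty$, a fact that will be used only qualitatively.

\smallskip
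{\sl Step 1. The cutoffs.} Let $\delta=N^{-n}$, and let $\sigma$ be $0$ on $[0,1]$, linear on $[1,2]$ and $1$ on $[2,\infty)$. Define
\[
d(x)=\min_{Q\in\cF}\big(\ell(Q)+{\rm dist}(x,Q)\big),\qquad\tilde\chi_Q=\chi_Q\;\sigma\Big(\frac{d}{\delta\ell(Q)}\Big).
\]
The function $d$ is $1$-Lipschitz and $d\ge\min_\cF\ell(Q)\ge1$. As $\delta\le1/2$, we get $\tilde\chi_Q=\chi_Q$ for the smallest cubes.

The function $\tilde\chi_Q$ vanishes outside $U_Q=\{x\in2Q:d(x)\ge\delta\ell(Q)\}$, and on $U_Q$ we have $d/2\le\ell(Q)\le d/\delta$. Hence
\begin{equation}\label{overlap}
\sum_{Q\in\cF}\one_{U_Q}\le\Lambda:=Cn\log N .
\end{equation}
For $x\in U_Q$ and any $y$,
\begin{equation}\label{diff}
|\tilde\chi_Q(x)-\tilde\chi_Q(y)|\lesssim\min\{1,\,r/d(x)\}.
\end{equation}
For the factor $\chi_Q$ this follows from $d(x)\le2\ell(Q)$. For the other factor it is clear if $d(x)\le4\delta\ell(Q)$. Otherwise that factor equals $1$ on the ball $B(x,d(x)/2)$.

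The difference $\chi_Q-\tilde\chi_Q$ vanishes outside $\{d<2\delta\ell(Q)\}$. This set is empty unless $2\delta\ell(Q)>1$, and it is covered by $N$ balls of radius $2\delta\ell(Q)$. By (\ref{ball}),
\begin{equation}\label{hole}
e_Q[\chi_Q-\tilde\chi_Q]\le C_0N^{2-n}E_1,
\end{equation}
where $C_0$ does not depend on $n$.

\smallskip
{\sl Step 2. The localization error.} Let $X$ be the quantity of Lemma \ref{ims} for the functions $\tilde\chi_Q$. We have $r^{-1}\min\{1,r/d\}^2\le1/\max\{r,d\}$. So (\ref{diff}) gives, with $L$ running over the powers of $2$,
\[
X\lesssim\sum_{Q\in\cF}\int_{U_Q}\rho(x)\sum_{L\ge d(x)}\frac{\rho(B(x,L))}{L}\,dx .
\]
By (\ref{ball}), the terms with $L>\ell(Q)/\delta$ contribute $\lesssim N\sqrt\delta\,E_1\le E_1$.

In the other terms $\delta\ell(Q)\le L\le\ell(Q)/\delta$, so $L$ takes $\lesssim N\Lambda$ values in all. For each of them, the $L$-neighborhood of $\{d\le L\}$ is covered by $\lesssim N$ cubes $P$ of side $L$, and
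\[
\int_{\{d\le L\}}\rho(x)\,\rho(B(x,L))\,dx\lesssim\sum_P\rho(P)^2 .
\]
Altogether $\lesssim N^2\Lambda$ cubes $P$ occur. Using (\ref{overlap}) we conclude that
\begin{equation}\label{X}
X\lesssim\Lambda^2E_{N^2}.
\end{equation}

{\sl Step 3. Closing the estimate.} By Lemmas \ref{gsr}--\ref{ims}, (\ref{overlap}) and (\ref{X}),
\begin{equation}\label{sume}
\sum_{Q\in\cF}e_Q[\tilde\chi_Q]\lesssim\Lambda+\Lambda^{3/2}\sqrt{E_{N^2}} .
\end{equation}
Since $\chi_Q\ge c$ on $Q$, (\ref{hole}) gives
\[
\sum_{Q\in\cF}\frac{\rho(Q)^2}{\ell(Q)}\le2c^{-2}\sum_{Q\in\cF}e_Q[\tilde\chi_Q]+2c^{-2}C_0N^{3-n}E_1 .
\]
For $n$ large, the last term is at most $E_N/2$ for all $N\ge2$. Taking the supremum over $\cF$, we find
\[
E_N\lesssim(\log N)^{3/2}\big(1+\sqrt{E_{N^2}}\,\big).
\]
The finite number $K=\sup_{N\ge2}E_N/\log^3N$ therefore satisfies $K\lesssim1+\sqrt{8K}$, so $K\lesssim1$. Now (\ref{cubes1}) follows from (\ref{hole}), (\ref{X}), (\ref{sume}) and the second bound of Lemma \ref{ims}. The last assertion is the case of a family with one cube.\fin

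\section{The wave generated by a source}\label{sec.wave}

We now assume (\ref{ih}). The Schr\"odinger and wave equations are treated together, by setting
\[
(\omega(k),\gamma)=(k^2,\tfrac12)\ \mbox{ or }\ (k,0),\qquad\alpha=1-\frac2p,\qquad\frac1q=\frac{(1+\gamma)\alpha}2 .
\]
Thus $q=2/s$ in the first case and $q=3/s$ in the second. In both cases $\gamma\alpha/2<1/q<1/2$.

\begin{proposition}\label{unit}
Let $W$ be regular and let $F_k$ satisfy {\rm(\ref{norm})}. Then
\[
w(t)=\int_1^2e^{-it\omega(k)}R_kF_k\,dk\qquad\mbox{satisfies}\qquad\|w\|_{L^q(\R;L^p)}\lesssim1 .
\]
\end{proposition}

Let $\beta_1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $L=2,4,\dots$ let $\beta_L(r)=\beta_1(r/L)-\beta_1(2r/L)$. For a cube $Q$ of side $L$ put
\[
w_Q[\chi](t,x)=\int_1^2\!\!\int e^{-it\omega(k)}\beta_L(r)\frac{e^{ikr}}{4\pi r}\,\chi(y)F_k(y)\,dy\,dk,\qquad w_Q=w_Q[\chi_Q].
\]
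Then $w=\sum_Qw_Q$, and the sum is locally finite in $x$. Each $w_Q$ is supported in $\R\times6Q$.

\subsection{One cube}

The energy space enters only at the scale of the wavelength, through the next lemma.

\begin{lemma}\label{near}
If $g$ is a source, $\kappa>0$ and $z=(-\Delta+\kappa^2)^{-1}g$, then
\begin{equation}\label{yuk}
I_W[z]+\kappa^2\|z\|_2^2\le\int\frac{|g|^2}W-\ip zg .
\end{equation}
If $\ell(Q)=1$ and $2\le b\le\infty$, then $\|w_Q\|_{L^bL^p}^2\lesssim\cM[\chi_Q]+e_Q[\chi_Q]$.
\end{lemma}
\emph{Proof} Inequality (\ref{yuk}) follows from $\ip zg=\|\nabla z\|_2^2+\kappa^2\|z\|_2^2$ and $2\ip zg\le\int|g|^2/W+\int W|z|^2$. For $\kappa=1$ and $1\le k\le2$, its right side is at most $B_k[g]+C\|g\|_1^2$, because $(\cos kr-e^{-r})/r$ is bounded.

The radial function $(\beta_1(r)e^{ikr}-e^{-r})/r$ is bounded in $H^1(\R^3)$. So the convolution of $g$ with $\beta_1(r)e^{ikr}/(4\pi r)$ has squared $\cH$ norm $\lesssim B_k[g]+\|g\|_1^2$. We take $g=\chi_QF_k$ and apply the Hausdorff--Young inequality in the Hilbert space $\cH$. The claim follows from (\ref{emb}) and from Minkowski's inequality
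\begin{equation}\label{mink}
\int_1^2\|\chi F_k\|_1^2\,dk\le\Big(\int\chi\rho\Big)^2,\qquad\chi\ge0.\quad\blacksquare
\end{equation}

\begin{lemma}\label{far}
Let $\ell(Q)=L\ge2$, $0\le\chi\le\chi_Q$ and $\gamma\alpha/2<1/\tilde q<1/2$. Then
\[
\|w_Q[\chi]\|_{L^{\tilde q}L^p}\lesssim L^{\frac1{\tilde q}-\frac1q}\,\big(\cS[\chi]+e_Q[\chi]\big)^{\frac{1-\alpha}2}\,e_Q[\chi]^{\frac\alpha2}.
\]
\end{lemma}
\emph{Proof} By H\"older's inequality, with $1/\tilde q=(1-\alpha)/b+\alpha/a$, it is enough to prove
\begin{align}
\|w_Q[\chi]\|_{L^bL^2}&\lesssim L^{1/b}\big(\cS[\chi]+e_Q[\chi]\big)^{1/2},&&2\le b\le\infty,\label{L2}\\
\|w_Q[\chi]\|_{L^aL^\infty}&\lesssim L^{\frac1a-\frac{1+\gamma}2}\,e_Q[\chi]^{1/2},&&\gamma/2<1/a\le1/2 .\label{Linf}
\end{align}

Let $g_k=\chi F_k$. The Fourier transform of the kernel, at $|\xi|=\lambda$, is
\[
\lambda^{-1}\int_0^\infty\beta_L(r)e^{ikr}\sin\lambda r\,dr=O\big(\lambda^{-1}\psi_L(\lambda-k)\big),\qquad\psi_L(t)=\frac{L}{(1+L|t|)^{4}}.
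\]
Put
\[
J=\int_1^2\!\!\int\frac{\psi_L(|\xi|-k)}{|\xi|^2}\,|\hat g_k(\xi)|^2d\xi\,dk
=C\int_1^2\!\!\int_0^\infty\frac{\psi_L(\lambda-k)}\lambda\,S_\lambda[g_k]\,d\lambda\,dk .
\]
Plancherel's theorem in $(t,x)$ gives $\|w_Q[\chi]\|_{L^2L^2}^2\lesssim LJ$. Plancherel's theorem in $x$ and the Cauchy--Schwarz inequality in $k$ give $\|w_Q[\chi]\|^2_{L^\infty L^2}\lesssim J$. We use the first bound of (\ref{lip}) for $\lambda<1/2$ and the second for $\lambda\ge1/2$. With (\ref{mink}), this gives
\[
J\lesssim\int_1^2\big(S_k[g_k]+L^{-1}\|g_k\|_1^2\big)\,dk\le\cS[\chi]+e_Q[\chi],
\]
and (\ref{L2}) follows.

For (\ref{Linf}) we claim that, for $v\in L^2(1,2)$,
\begin{equation}\label{max}
\Big\|\sup_{0\le r\le2L}\Big|\int_1^2e^{-it\omega(k)+ikr}v(k)\,dk\Big|\,\Big\|_{L^a_t}\lesssim L^{\frac1a-\frac\gamma2}\|v\|_2 .
\end{equation}
Choose a measurable $r(t)\in[0,2L]$, and insert a cutoff $\zeta\in C_0^\infty(\frac12,3)$ equal to $1$ on $[1,2]$. The $TT^*$ kernel of the resulting operator is
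\[
\int e^{-i(t-t')\omega(k)+ik(r(t)-r(t'))}\zeta(k)^2dk .
\]
It is $O((1+|t-t'|)^{-\gamma})$, by van der Corput's lemma when $\gamma=1/2$. For $|t-t'|\ge4L$ it is $O(|t-t'|^{-2})$, by integration by parts, since $\omega'\ge1$. This majorant has $L^{a/2}$ norm $\lesssim L^{2/a-\gamma}$, and Young's inequality gives (\ref{max}).

We apply (\ref{max}) to $v(k)=F_k(y)$ for each $y$. Since $|\beta_L(r)|/r\lesssim1/L$, integration in $y$ bounds the left side of (\ref{Linf}) by $CL^{-1+1/a-\gamma/2}\int\chi\rho$. This is (\ref{Linf}).\fin

\subsection{Summation over the cubes}

\emph{Proof of Proposition \ref{unit}} Fix $q_0<q<q_1$ in the range of Lemma \ref{far}, and put
\[
\Phi_Q=\max_{i=0,1}\ \ell(Q)^{\frac1q-\frac1{q_i}}\,\|w_Q\|_{L^{q_i}L^p}.
\]
Given $N\ge2$ cubes, apply Proposition \ref{cubes} with $(n-2)\alpha\ge1$ and split
\[
w_Q=w_Q[\tilde\chi_Q]+w_Q[\chi_Q-\tilde\chi_Q].
\]
The second term is absent for unit cubes. By the triangle inequality, $\cS[\chi_Q-\tilde\chi_Q]\lesssim\log^5N$. So Lemmas \ref{near} and \ref{far} give, for the sum over these $N$ cubes,
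\[
\sum\Phi_Q^2\lesssim\log^5N+N\cdot N^{(2-n)\alpha}\log^5N\lesssim\log^5N .
\]
The $N$-th largest of the numbers $\Phi_Q$ is thus $\lesssim N^{-1/2}\log^{5/2}N$. As $b:=\min\{p,q_0\}>2$, we obtain $\sum_Q\Phi_Q^b\lesssim1$, the sum being over the cubes of all sizes.

Let $w_L=\sum_{\ell(Q)=L}w_Q$ and $c_L^b=\sum_{\ell(Q)=L}\Phi_Q^b$. At a fixed scale the supports have bounded overlap, so $\|w_L(t)\|_p^b\lesssim\sum\|w_Q(t)\|_p^b$. Hence
\[
\|w_L\|_{L^{q_i}L^p}\lesssim L^{\frac1{q_i}-\frac1q}c_L\quad(i=0,1),\qquad\sum_Lc_L^q\lesssim1 .
\]
The space $L^q(\R)$ is the real interpolation space, with second index $q$, between $L^{q_0}$ and $L^{q_1}$. The $J$-method \cite[Chapters 3 and 5]{bl}, applied to the scalar functions $\|w_L(t)\|_p$, gives $\|w\|_{L^qL^p}\lesssim(\sum c_L^q)^{1/q}\lesssim1$.\fin

\subsection{All frequencies}

We decompose in the frequency variable dual to time. For $U\in L^q(\R;L^p)$ with $2\le p,q<\infty$, let $U_J$ be its projections on the intervals $J=\pm[2^j,2^{j+1})$. Then
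\begin{equation}\label{lp}
\|U\|_{L^qL^p}^2\lesssim\sum_J\|U_J\|_{L^qL^p}^2 .
\end{equation}
Indeed, the decomposition is unconditional by the vector-valued Littlewood--Paley theorem \cite{bo}, and $L^qL^p$ has type $2$.

Now let $W$ be any Hardy weight. Consider functions $F$ supported in some $(0,n)\times\Omega_n$, vanishing where $W=0$, with $\iint|F|^2/W<\infty$. Define
\begin{gather*}
\cD F(t)=i\int_{-\infty}^te^{i(t-t')\Delta}F(t')\,dt',\\
\cE[F]=\iint\frac{|F|^2}W-\Re\ip{\cD F}F+\Im\ip{\cD F}F,
\end{gather*}
with scalar products in space-time.

Let $\hat F(\tau)=(2\pi)^{-1/2}\int e^{i\tau t}F\,dt$. The transform of $\cD F$ is $R_{\sqrt\tau}\hat F(\tau)$, in $L^2(\R;L^2_{loc})$, where $\sqrt\tau=i|\tau|^{1/2}$ for $\tau<0$. To see this, multiply by $e^{-\ve t}$, which produces $(-\Delta-\tau-i\ve)^{-1}$, and let $\ve\to0$. All these kernels are bounded by $1/(4\pi r)$ in modulus. By (\ref{bs}), for two such functions,
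\begin{equation}\label{contr}
|\ip{\cD F}G|^2\le\iint\frac{|F|^2}W\iint\frac{|G|^2}W .
\end{equation}

\begin{theorem}\label{duh}
If $W$ satisfies {\rm(\ref{ih})}, then $\|\cD F\|^2_{L^{2/s}L^p}\le C(p,A)\,\cE[F]$.
\end{theorem}
\emph{Proof} We may replace $W$ by $W_j$ and let $j\to\infty$ at the end. So let $W$ be regular. By Plancherel's theorem $\cE[F]=\sum_J\cE_J$, where $\cE_J$ is an integral over $\tau\in J$. For $\tau>0$ the integrand is $M_{\sqrt\tau}[\hat F(\tau)]$. For $\tau<0$ it is the right side of (\ref{yuk}) with $g=\hat F(\tau)$ and $\kappa^2=|\tau|$.

Since $F\in L^1L^2$, the free Strichartz estimate shows that $U=\cD F$ belongs to $L^{2/s}L^p$. By (\ref{lp}) it suffices to prove $\|U_J\|^2_{L^{2/s}L^p}\lesssim\cE_J$, and by parabolic scaling we may take $J=\pm[1,2)$.

For the plus sign this is Proposition \ref{unit}, with $F_k$ a multiple of $k\hat F(k^2)$ for $k<\sqrt2$ and zero otherwise. For the minus sign, (\ref{yuk}) gives $\int_J\|\hat U(\tau)\|_\cH^2\,d\tau\le\cE_J$. We conclude by the Hausdorff--Young inequality in $\cH$ and (\ref{emb}).\fin

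\section{Application to the evolution problems}\label{sec.evol}

\subsection{The Schr\"odinger equation}

Let $\cX_n$ be the space of functions $F$ that vanish where $V_n=0$ and satisfy $\iint|F|^2/|V|<\infty$. Let $\cX=\bigcup\cX_n$. On $\cX$ we define
\[
a(F,G)=\iint\frac{F\overline G}V-\ip{\cD F}G,\qquad P[F]=\iint|F|^2\Big(\frac1{|V|}-\frac1W\Big),
\]
and $\tn F^2=P[F]+\cE[F]$. We write $F_-=F\one_{\{V<0\}}$. Symmetrizing the double time integral gives
\begin{equation}\label{imag}
2\Im\ip{\cD F}F=\Big\|\int e^{-it\Delta}F(t)\,dt\Big\|_2^2 .
\end{equation}
By (\ref{contr}) and (\ref{imag}), $\tn\cdot$ is a Hilbert seminorm.

\begin{lemma}\label{infsup}
With constants depending only on $\theta$,
\[
|a(F,G)|\lesssim\tn F\,\tn G,\qquad\tn{F_-}\lesssim\tn F,\qquad\tn F^2\lesssim|a(F,F)|+|a(F,F_-)| .
\]
Moreover, $\sup_t\|\cD F(t)\|_2\lesssim\tn F$.
\end{lemma}
\emph{Proof} Put $g=W^{-1/2}F$ and $g'=W^{-1/2}G$. By (\ref{contr}), $\ip{\cD F}G=\ip{Tg}{g'}$ for a contraction $T$ on $L^2((0,\infty)\times\{W>0\})$. The self-adjoint operators $1-\Re T$ and $\Im T$ are nonnegative, and $\cE$ is the sum of their forms. Hence $|\ip{(1-T)g}{g'}|^2\le\cE[F]\cE[G]$. By (\ref{dom}),
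\[
\Big|\frac1V-\frac1W\Big|\le\frac{1+\theta}{1-\theta}\Big(\frac1{|V|}-\frac1W\Big),\qquad\|g_-\|^2\le\frac\theta{1-\theta}P[F].
\]
Since $\cE[F_-]\le3\|g_-\|^2$, the first two inequalities follow.

Let $b=\Re\ip{(1-T)g}g$. As $T$ is a contraction, $\|(1-T)g\|^2\le2b$. Therefore
\begin{align*}
\Re a(F,F-2F_-)&=P[F]+b+2\|g_-\|^2-2\Re\ip{(1-T)g}{g_-}\\
&\ge P[F]+\big(\sqrt b-\sqrt2\,\|g_-\|\big)^2\ \gtrsim\ P[F]+b .
\end{align*}
Also $\Im\ip{\cD F}F=-\Im a(F,F)$. This proves the third inequality.

Finally, let $F^t$ be $F$ cut off to the times before $t$. Since $\cD$ is causal, $a(F^t,G)=a(F,G)$ whenever $G$ vanishes after time $t$. The three inequalities then give $\tn{F^t}^2\lesssim\tn F\,\tn{F^t}$. By (\ref{imag}), $\|\cD F(t)\|_2^2\le2\tn{F^t}^2$.\fin

\noindent\emph{Proof of Theorem \ref{main}} Let $u^0=e^{it\Delta}f$ and $F_n=V_nu_n\in\cX_n$. Duhamel's formula $u_n=u^0+\cD F_n$ implies
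\begin{equation}\label{gal}
a(F_n,G)=\ip{u^0}G\qquad\mbox{for all }G\in\cX_n .
\end{equation}
By (\ref{imag}), $|\ip{u^0}G|\le\sqrt2\,\|f\|_2\tn G$. The space $\cX_n$ is invariant under $F\mapsto F_-$, so Lemma \ref{infsup} gives
\begin{equation}\label{apriori}
\tn{F_n}\lesssim\|f\|_2 .
\end{equation}

The equations (\ref{gal}) form a Galerkin scheme, and convergence follows in the usual way. Let $\overline\cX$ be the Hilbert space obtained from $\cX$ by factoring out null vectors and completing. Let $F_\infty\in\overline\cX$ be a weak limit point of $F_n$. Then $a(F_\infty,G)=\ip{u^0}G$ for all $G\in\cX$. Choose $G_n\in\cX_n$ with $G_n\to F_\infty$. For $G\in\cX_n$ we have $a(F_n-G_n,G)=a(F_\infty-G_n,G)$, whence
\[
\tn{F_n-G_n}\lesssim\tn{F_\infty-G_n}\to0 .
\]
Thus $F_n$ is a Cauchy sequence, and by Lemma \ref{infsup} the functions $u_n$ converge in $L^2$ uniformly in $t$. Each $u_n$ conserves the $L^2$ norm, and $e^{-it\Delta}u_n(t)$ is constant for $t\ge n$. This gives the stated properties of $u$.

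Under (\ref{ih}), the free estimate, Theorem \ref{duh} and (\ref{apriori}) give (\ref{str}) for $u_n$. Fatou's lemma gives it for $u$. This is case (ii), and case (i) follows from Proposition \ref{abc}.\fin

\subsection{The heat and wave equations, and the converse}

\emph{Proof of Theorem \ref{equiv}} In view of Proposition \ref{abc}, we have to compare (a) with (d), (e) and (f).

Assume (a). It extends to $\cH$, and applied to $e^{-tH}f$ it gives (d). Theorem \ref{main} with $V=W$, together with time reversal, gives (e).

To prove (f), suppose first that $W$ is regular. Then $W^{1/2}(-\Delta-z)^{-1}W^{1/2}$ has norm less than $1$, uniformly in $z$ up to the real axis. So $H$ is unitarily equivalent to $-\Delta$ \cite{k66}, and its eigenfunction expansion \cite[Theorem XI.41]{rs3} has no exceptional energies. The expansion gives a unitary map $f\mapsto f_0$ intertwining $H$ and $-\Delta$ such that, when $\hat f_0\in C_0^\infty(\R^3\setminus\{0\})$,
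\begin{gather*}
e^{-it\sqrt H}f=\int_0^\infty e^{-itk}v_k\,dk,\qquad v_k=v_k^0+R_k(Wv_k),\\
v_k^0(x)=(2\pi)^{-3/2}\int_{|\xi|=k}e^{ix\cdot\xi}\hat f_0(\xi)\,dS(\xi).
\end{gather*}
Let $F_k=Wv_k$ and $b(k)=\|\hat f_0\|_{L^2(|\xi|=k)}$. Pairing the equation for $v_k$ with $F_k$ gives, for $1\le k\le2$,
\[
\big|B_k[F_k]-iS_k[F_k]\big|=|\ip{v_k^0}{F_k}|\lesssim b(k)\,S_k[F_k]^{1/2}.
\]
Hence $M_k[F_k]\lesssim b(k)^2$. By Proposition \ref{unit} and the free wave estimate \cite{kt}, the part $1\le k<2$ of the solution has squared $L^{3/s}L^p$ norm $\lesssim\int_1^2b(k)^2dk$. Scaling and (\ref{lp}) give (f) for regular weights.

For general $W$, let $H_n=-\Delta-W_n$, and apply the estimate to $\zeta(H_n)f$ with $\zeta$ continuous and compactly supported. We let $n\to\infty$, using strong resolvent convergence and Fatou's lemma, and then let $\zeta\uparrow1$.

Conversely, each of (d), (e), (f) implies
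\begin{equation}\label{bern}
\|f\|_p\le CK^s\|f\|_2\qquad\mbox{whenever }f=\one_{[0,K]}(\sqrt H)f .
\end{equation}
For (d), write $f=e^{-H/K^2}e^{H/K^2}f$. For (e) and (f), take a Schwartz function $\psi$ with $\int\psi(t)e^{-it\lambda}dt=1$ on $[0,1]$, write
\[
f=\int K^2\psi(K^2t)\,e^{-itH}f\,dt=\int K\psi(Kt)\,e^{-it\sqrt H}f\,dt,
\]
and use H\"older's inequality in $t$. Now split $u\in\cH$ into its spectral part in $[0,K]$ and its dyadic parts above $K$. Then (\ref{bern}) gives
\[
\|u\|_p\le CK^s\|u\|_2+CK^{s-1}\|H^{1/2}u\|_2,
\]
and optimizing in $K$ gives (a).\fin

\section{Examples and optimality}\label{sec.ex}

\emph{Proof of Corollary \ref{cor}} If $G$ is smooth, then $\varphi=G^{1/2}$ satisfies $-\Delta\varphi\ge W\varphi$. The weak Harnack inequality for $G$, with exponent $p/2<3$, is (\ref{rh}) for $\varphi$. So $W$ is a Hardy weight, and (\ref{ih}) holds with $A$ depending only on $p$. For general $G$ we mollify. The corresponding weights tend to $W$ a.e., and (\ref{hardy}) and (\ref{ih}) pass to the limit by Fatou's lemma. Now apply Theorem \ref{main}.\fin

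\noindent\textbf{Conclusions and remarks.} (i) {\sl Every threshold between $3$ and $6$ occurs.} For $1/2\le\beta\le1$, let
\[
\varphi=(1+|x|^2)^{-\beta/2},\qquad W=-\frac{\Delta\varphi}\varphi=\frac{\beta\,(3+(1-\beta)|x|^2)}{(1+|x|^2)^2}.
\]
Condition (\ref{rh}) holds for $p<3/\beta$. Test (\ref{ih}) with $u=\varphi\,\zeta(x/R)$, where $\zeta$ is a cutoff function and $R\to\infty$. Then $I_W[u]\lesssim R^{1-2\beta}$ and $\|u\|_2^2\lesssim R^{3-2\beta}$, so the right side of (\ref{ih}) is $O(R^{6/p-2\beta})$. The left side is bounded below, and it is unbounded if $p=3/\beta$. Hence the statements of Theorem \ref{equiv} hold exactly for $p<3/\beta$. The case $\beta=1$ shows that the range in Theorem \ref{main}(i) is optimal, even for a single smooth stationary potential.

\smallskip
\noindent(ii) {\sl The upper bound on $V$ is optimal.} If $W\ge0$ is locally integrable and is not a Hardy weight, then $-\Delta-W\one_{\Omega_n}$ has a negative eigenvalue for large $n$. So (\ref{str}) fails for a potential with $0\le V\le W$.

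\smallskip
\noindent(iii) {\sl The dimension is optimal.} On $\R$ and $\R^2$ there are no nonzero Hardy weights. On $\R^d$, $d\ge4$, take $\varphi=(1+|x|^2)^{-(d-2)/2}$ and $W=d(d-2)(1+|x|^2)^{-2}$. The test functions of (i) have $I_W[u]\lesssim R^{2-d}$ and $\|u\|_2^2\lesssim\log R$, so no inequality (\ref{ih}) with $s>0$ holds. The proof that (e) implies (a) works in any dimension, with $s=d(\frac12-\frac1p)$. Thus this Hardy weight admits no Strichartz estimate with $p>2$.

\smallskip
\noindent(iv) The improved inequality was used only through the embedding (\ref{emb}), for the near field of the source and for negative time frequencies. The estimates for the far field hold for every Hardy weight in the whole range $2<p<6$. In this sense the singular functions of the energy space, of which \cite{vzo} describes the model case, are the only obstruction to dispersion.

\smallskip
\noindent(v) We have not treated $\theta=1$ or the endpoint $p=6$. The endpoint estimate is false for $V=1/(4|x|^2)$ \cite{mi}, so the range in Corollary \ref{cor} cannot be enlarged.

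{\small
\begin{thebibliography}{99}

\bibitem{bg} P. Baras and J. A. Goldstein, \emph{The heat equation with a singular potential}, Trans. Amer. Math. Soc. \textbf{284} (1984), 121--139.

\bibitem{bl} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{bm} J.-M. Bouclet and H. Mizutani, \emph{Uniform resolvent and Strichartz estimates for Schr\"odinger equations with critical singularities}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7293--7333.

\bibitem{bo} J. Bourgain, \emph{Vector-valued singular integrals and the $H^1$--BMO duality}, in: Probability theory and harmonic analysis, Dekker, 1986, 1--19.

\bibitem{bv} H. Brezis and J. L. V\'azquez, \emph{Blow-up solutions of some nonlinear elliptic problems}, Rev. Mat. Univ. Complut. Madrid \textbf{10} (1997), 443--469.

\bibitem{bpst} N. Burq, F. Planchon, J. G. Stalker and A. S. Tahvildar-Zadeh, \emph{Strichartz estimates for the wave and Schr\"odinger equations with the inverse-square potential}, J. Funct. Anal. \textbf{203} (2003), 519--549.

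\bibitem{dpv} P. D'Ancona, V. Pierfelice and N. Visciglia, \emph{Some remarks on the Schr\"odinger equation with a potential in $L^r_tL^s_x$}, Math. Ann. \textbf{333} (2005), 271--290.

\bibitem{dmsy} G. Dell'Antonio, A. Michelangeli, R. Scandone and K. Yajima, \emph{$L^p$-boundedness of wave operators for the three-dimensional multi-centre point interaction}, Ann. Henri Poincar\'e \textbf{19} (2018), 283--322.

\bibitem{dgs} P. Delsarte, J. M. Goethals and J. J. Seidel, \emph{Spherical codes and designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

\bibitem{dfp} B. Devyver, M. Fraas and Y. Pinchover, \emph{Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon}, J. Funct. Anal. \textbf{266} (2014), 4422--4489.

\bibitem{fkv} L. Fanelli, D. Krej\v ci\v r\'\i k and L. Vega, \emph{Spectral stability of Schr\"odinger operators with subordinated complex potentials}, J. Spectr. Theory \textbf{8} (2018), 575--604.

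\bibitem{fls} R. L. Frank, E. H. Lieb and R. Seiringer, \emph{Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators}, J. Amer. Math. Soc. \textbf{21} (2008), 925--950.

\bibitem{im} A. Ishida and K. Merz, \emph{On wave operators for Hardy operators with and without perturbations}, arXiv:2610.08594.

\bibitem{k66} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem{kbook} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{kt} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{ly} E. H. Lieb and H.-T. Yau, \emph{The stability and instability of relativistic matter}, Comm. Math. Phys. \textbf{118} (1988), 177--213.

\bibitem{mi} H. Mizutani, \emph{Remarks on endpoint Strichartz estimates for Schr\"odinger equations with the critical inverse-square potential}, J. Differential Equations \textbf{263} (2017), 3832--3853.

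\bibitem{rs3} M. Reed and B. Simon, \emph{Methods of modern mathematical physics III. Scattering theory}, Academic Press, 1979.

\bibitem{rs} I. Rodnianski and W. Schlag, \emph{Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials}, Invent. Math. \textbf{155} (2004), 451--513.

\bibitem{su} T. Suzuki, \emph{Solvability of nonlinear Schr\"odinger equations with some critical singular potential via generalized Hardy--Rellich inequalities}, Funkcial. Ekvac. \textbf{59} (2016), 1--34.

\bibitem{vzo} J. L. V\'azquez and N. B. Zographopoulos, \emph{Functional aspects of the Hardy inequality. Appearance of a hidden energy}, arXiv:1102.5661.

\bibitem{vz} J. L. V\'azquez and E. Zuazua, \emph{The Hardy inequality and the asymptotic behaviour of the heat equation with an inverse-square potential}, J. Funct. Anal. \textbf{173} (2000), 103--153.

\end{thebibliography}
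}

\noindent{\bf Keywords:} Hardy inequality, critical potential, energy space, Strichartz estimates, time-dependent potential.

\medskip

\noindent{\bf AMS Subject Classification (2020):} 35Q41, 35J10, 35A23, 35B45.

\end{document}
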